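# Positive closed formulas and sharp asymptotics for Kronecker coefficients of bounded Durfee size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosas gave closed formulas for the Kronecker coefficient $g(\lambda,\mu,\nu)$ when two of the partitions are hooks or two-row shapes and the third is arbitrary. We treat every case in which two of the partitions have bounded Durfee size. We prove that $g$ is given by finitely many subtraction-free formulas in the Frobenius coordinates, find their exact degree, and compute the leading term. In particular, the largest coefficient with all three Durfee sizes at most $k$ has order $n^{4k^3-3k^2-3k+2}$.

## 1. Introduction

Let $g(\lambda,\mu,\nu)$ be the Kronecker coefficient of three partitions of $n\ge1$. Let $d(\lambda)=\max\{i:\lambda_i\ge i\}$ be the Durfee size.

### Previous results

Following Remmel and Remmel–Whitehead, Rosas [Ro] expressed $g$ through lattice points in regions when two of the partitions are hooks or two-row shapes. She deduced that $g\le2$ for two hooks, that $g\le3$ for a hook and a two-row shape, and that $g$ is unbounded for two two-row shapes. The strongest later results that I know are these.

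- **One special shape.** There are positive rules when one partition is a hook [Bl] or has two rows [GF], and the other two are arbitrary. See also [PF] for two two-row shapes and [Gi] for certain hook-like shapes. These do not cover the product of two general double hooks.
- **Bounded length.** Here $g$ is piecewise quasipolynomial and computable in polynomial time [CDW, BVW, MRS]. Positive lattice-point formulas exist because rings of covariants are finitely generated. This class does not contain all hooks.
- **Bounded Durfee size.** Regev [Re] and Pak–Panova [PP] proved polynomial bounds. If $M_k(n)$ is the largest coefficient with all Durfee sizes at most $k$, then [PP] gives
$$n^{k^3-3k^2-3k+3}\ll_k M_k(n)\ll_k n^{4k^3+13k^2+31k}.$$
Panova [Pa, §3] notes that double hooks are not covered by the general polynomial-time algorithms, and expects such an algorithm to exist.

### New results

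By symmetry, assume that $a=d(\lambda)$, $b=d(\mu)$, $c=d(\nu)$ satisfy $a\le b\le c$. Then $g=0$ unless $c\le2ab$ (see §2). Bounding two Durfee sizes therefore leaves finitely many triples. Fix $1\le a\le b\le c\le2ab$, and put
$$N=2(a+b+c),\qquad D=4abc-a(a+1)-b(b+1)-c(c+1)+2.$$

Let $f\in\mathbb N^N$ list the arms $\lambda_i-i$ and legs $\lambda_i'-i$ for $i\le a$, followed by those of $\mu$ and $\nu$. Its coordinates fall into six groups. Let $\Omega$ be the set of these vectors, over all $n$, and write $g(f)$ for the coefficient. A *free set* is a set $f_0+\mathbb Nu_1+\dots+\mathbb Nu_k$, where all the vectors are integral and the $u_j$ are linearly independent.

**Theorem A (positive closed formulas).** The set $\Omega$ is a finite disjoint union of free sets, on each of which
$$g(f_0+n_1u_1+\dots+n_ku_k)=\sum_{|\beta|\le D}c_\beta\binom{n_1}{\beta_1}\cdots\binom{n_k}{\beta_k},\qquad c_\beta\in\mathbb N.\tag{1}$$
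On at least one of them, a term with $|\beta|=D$ occurs.

Thus $g$ counts the lattice points in finitely many products of simplices. The condition $g>0$ is a finite Boolean combination of linear inequalities and congruences in $f$. Also, $g(f)$ is computed by a bounded number of arithmetic operations, hence in time polynomial in $\log n$.

Write $H(k|l)=\{\lambda:\lambda_{k+1}\le l\}$.

**Theorem B (exact order of growth).**

1. If the Durfee sizes are at most $a,b,c$, then
$$g(\lambda,\mu,\nu)\le2^{4abc}\binom{n+D}{D}.$$
For all large $n$, some triple with Durfee sizes exactly $a,b,c$ has $g\gg n^D$.
2. Let $k_i+l_i\ge2$ for $i=1,2$. Put $K=k_1k_2+l_1l_2$ and $L=k_1l_2+l_1k_2$. The maximum of $g$ over $\lambda\in H(k_1|l_1)$, $\mu\in H(k_2|l_2)$ and arbitrary $\nu$, all of size $n$, is $\Theta(n^e)$, where
$$e=\binom K2+\binom L2-\sum_{i=1}^2\left[\binom{k_i+1}2+\binom{l_i+1}2\right]+\zeta.$$
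Here $\zeta=3$ if exactly one of $k_1,l_1,k_2,l_2$ is zero, and $\zeta=2$ otherwise. Up to order and conjugation, $e=0$ only in Rosas's two bounded cases.

For three double hooks the exponent is $16$, where [PP] gives the bound $146$. For two double hooks and an arbitrary partition it is $46$.

To describe the leading term, let $\mathcal H\subset\mathbb R^N$ be the subspace where the coordinate sums belonging to $\lambda,\mu,\nu$ agree. Identify it with $\mathbb R^{N-2}$ by deleting the first coordinates of $\mu$ and $\nu$. Let $\mathcal C\subset\mathcal H$ be the cone of nonnegative vectors that weakly decrease in each group. The vector $\xi=f+(\frac12,\dots,\frac12)$ lies in $\mathcal C$, and its three sums equal $n$.

Consider nonnegative real $2a\times2b\times2c$ arrays, with axes indexed by the coordinates of $\lambda,\mu,\nu$. Require an entry to vanish when an odd number of its indices are legs. Push Lebesgue measure on these arrays forward by the $N$ slice sums, and let $\Psi$ be the resulting density on $\mathcal H$. Such a density is a homogeneous polynomial on each of finitely many open rational cones whose closures cover the space [DP]. On these cones put
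$$V=2^{4abc-a^2-b^2-c^2}\prod_{i<j}(\partial_j-\partial_i)\,\Psi,$$
where the product runs over pairs of coordinates in the same group.

**Theorem C (leading term).** If $b\ge2$, then $V$ extends continuously to $\mathcal C$ from the generic points of $\mathcal C$. Uniformly on $\Omega$,
$$g(\lambda,\mu,\nu)=V(\xi)+O(n^{D-1}).$$

The excluded case $b=1$ is Rosas's two-hook theorem.

**Corollary D.** For each $k\ge2$ there is $C_k>0$ such that
$$M_k(n)=C_k\,n^{4k^3-3k^2-3k+2}\bigl(1+O(1/n)\bigr).$$

Theorem A proves that the finite list (1) exists; it does not print the list or give a tableau rule uniform in $a,b,c$. Formula (5) below is explicit but signed. The results here reach shapes outside [Bl, GF], but they require two of the three Durfee sizes to be bounded.

## 2. A signed formula

A subset of $\mathbb Z^r$ is *semilinear* if it is defined by a finite Boolean combination of integral linear inequalities and congruences. A function is *piecewise quasipolynomial* if its domain is a finite union of semilinear sets on each of which it is polynomial. We use three standard facts.

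- **(S1)** Every semilinear set is a finite disjoint union of free sets [GS, ES].
- **(S2)** If integer vectors $v_i$ lie in an open half-space, then $f\mapsto[t^f]\prod_i(1-t^{v_i})^{-1}$ is piecewise quasipolynomial [St].
- **(S3)** Let $e\ge1$ be an integer. A polynomial that is $o(|f|^e)$ on a free set has degree less than $e$ in the parameters of that set. Hence a piecewise quasipolynomial that is $o(|f|^e)$ is $O((1+|f|)^{e-1})$.

Let $X=X_0\oplus X_1$ be a rational superspace of dimension $(k|l)$. By [BR], the Schur module $S_\lambda X$ is nonzero exactly when $\lambda\in H(k|l)$. It is then an irreducible $\mathfrak{gl}(X)$-module. Its highest weight is
$$(\lambda_1,\dots,\lambda_k\mid(\lambda'_1-k)_+,\dots,(\lambda'_l-k)_+),$$
which determines $\lambda$. Its character is given by Sergeev's formula (see [Ro, §4]):
$$hs_\lambda=\frac1{\Delta(x)\Delta(x')}\sum_{w\in S_k\times S_l}\operatorname{sgn}(w)\,w\Big(\prod_ix_i^{k-i}\prod_j(x_j')^{l-j}\prod_{(i,j)\in\lambda}(x_i+x'_j)\Big).\tag{2}$$
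Here $\Delta$ is the Vandermonde product, $x_i=0$ for $i>k$, and $x'_j=0$ for $j>l$.

For three superspaces put $W=X\otimes Y$ and $E=X\otimes Y\otimes Z$. Subscripts $0,1$ denote even and odd parts. Schur–Weyl duality gives
$$S_\nu W=\bigoplus_{\lambda,\mu}(S_\lambda X\otimes S_\mu Y)^{\oplus g(\lambda,\mu,\nu)},\tag{3}$$
$$\mathcal S:=\operatorname{Sym}E_0\otimes{\textstyle\bigwedge}E_1=\bigoplus_{\lambda,\mu,\nu}(S_\lambda X\otimes S_\mu Y\otimes S_\nu Z)^{\oplus g(\lambda,\mu,\nu)}.\tag{4}$$
Let $G$ be the product of the general linear groups of $X_0,X_1,Y_0,Y_1,Z_0,Z_1$. Let $B=TU$ be its upper triangular Borel subgroup.

Unless stated otherwise, $X,Y,Z$ have dimensions $(a|a),(b|b),(c|c)$. Then $W$ has dimension $(2ab|2ab)$, so (3) shows that $g=0$ when $d(\nu)>2ab$.

Let $t$ denote the variables of the three alphabets $(x,x')$, $(y,y')$, $(z,z')$. Put
$$\Phi(x)=\frac{\Delta(x)\Delta(x')}{\prod_{i,j}(x_i+x_j')},$$
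expanded in powers of the $x'_j/x_i$. The next lemma is a form of the known orthogonality of hook Schur functions. Combining Sergeev's formula with comultiplication is Rosas's method.

**Lemma 1.** Let $d(\lambda)=a$. For every partition $\kappa$, the coefficient of $\prod_i x_i^{\lambda_i-i}(x_i')^{\lambda'_i-i}$ in $\Phi(x)hs_\kappa$ is $\delta_{\kappa\lambda}$.

*Proof.* If $d(\kappa)>a$, then $hs_\kappa=0$. If $d(\kappa)=a$, then by (2) the product $\Phi\,hs_\kappa$ is the antisymmetrization of $\prod_i x_i^{\kappa_i-i}(x'_i)^{\kappa'_i-i}$, and the claim follows.

Suppose $d(\kappa)<a$. Put $I=\{i\le a:\kappa_i<a\}$ and $J=\{j\le a:\kappa_j'<a\}$. In the term $w=1$ of $\Phi\,hs_\kappa$, every monomial has total degree
$$\binom{|I|}2+\binom{|J|}2-\bigl|[a]^2\setminus\kappa\bigr|$$
in the variables $x_I,x'_J$. The last cardinality is positive. So the exponents cannot be distinct and nonnegative in both groups of variables. The same holds after applying any $w$. ∎

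Call a product $m$ of one variable from each alphabet *even* or *odd* according to its number of primed variables. There are $4abc$ of each kind. Taking characters in (4) and applying Lemma 1 gives
$$g(f)=[t^f]F,\qquad F=\Phi(x)\Phi(y)\Phi(z)\,\frac{\prod_{m\text{ odd}}(1+m)}{\prod_{m\text{ even}}(1-m)}.\tag{5}$$

Give unprimed variables weight $1$ and primed variables weight $2$. Every monomial in which we expand then has positive weight. Since $(1+u)^{-1}=(1-u)/(1-u^2)$, fact (S2) shows that **$g$ is piecewise quasipolynomial on $\Omega$**.

## 3. Positivity

The argument for bounded length does not apply, because the algebra of super highest weight vectors in $\mathcal S$ need not be finitely generated. For example, take $a=b=c=1$. Every highest weight of positive degree has $y_1$-exponent at least $1$. The highest weight vector for $((n),(1^n),(1^n))$ has exponent exactly $1$, so it is indecomposable for every $n$.

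Instead we express $g$ as the rank of a differential operator and reduce modulo a prime.

A *counting function* is a finite sum of functions $f\mapsto\#\{x\in Q:\varphi(x)=f\}$, where $Q$ is semilinear and $\varphi$ is an integral affine map with finite fibres on $Q$.

**Lemma 2.** For every $f_0\in\Omega$ there are a prime $p$ and a counting function $h$ such that $g=h$ on $\Omega\cap(f_0+p\mathbb Z^N)$.

*Proof.* **Step 1: a projector.** The superalgebra $\mathfrak{gl}(X)\oplus\mathfrak{gl}(Y)\oplus\mathfrak{gl}(Z)$ has its standard grading $\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$. It acts on $\mathcal S$ by superderivations. Let $\partial_\pm$ be the product of all matrix units of $\mathfrak g_{\pm1}$, and put $\Pi=\partial_+\partial_-$. The elements $\partial_\pm$ transform under $G$ by opposite characters, so $\Pi$ commutes with $G$.

An irreducible summand $\mathcal L$ of (4), with highest weight $\Lambda$, decomposes as $\mathcal L^0\oplus\mathfrak g_{-1}\mathcal L$. Here $\mathcal L^0$ is the irreducible $G$-module of highest weight $\Lambda$. The operator $\partial_-$ kills the second summand. By Kac's formula [Ka], $\Pi$ acts on $\mathcal L^0$ by the scalar
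$$\chi(\Lambda)=\pm\prod_{\alpha\text{ odd positive root}}(\Lambda+\rho,\alpha),$$
where $\rho$ is the Weyl vector. This is a polynomial in $\Lambda$ with integer coefficients.

For $f\in\Omega$, the corresponding highest weight $\Lambda(f)$ is $f$ plus a constant vector. The factors of $\chi(\Lambda(f))$ are the hook lengths of the cells in the three Durfee squares. In particular $\chi(\Lambda(f))\ne0$.

Put $R=\mathcal S^U$. By (4), on the weight space $R_{\Lambda(f)}$,
$$\Pi/\chi(\Lambda(f))\ \text{ is an idempotent of rank }g(f).\tag{6}$$

**Step 2: an integral form.** By the Hadziev–Grosshans theorem [Gr], the algebra $(\operatorname{Sym}E_0)^U$ is finitely generated, and $R$ is a finitely generated module over it. Choose algebra generators $s_1,\dots,s_r$ of positive degree and finitely many module generators $v_j$, all of them weight vectors.

The operator $\Pi$ is a product of $q=2(a^2+b^2+c^2)$ superderivations. Hence every $(q+1)$-fold commutator of $\Pi$ with multiplications by the $s_i$ vanishes. By induction on $|\beta|$, each $\Pi(s^\beta v_j)$ is a $\mathbb Z[s]$-linear combination of the finitely many $\Pi(s^\gamma v_j)$ with $|\gamma|\le q$. So for some integer $M\ge1$, the module
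$$R'=\sum_j\mathbb Z[1/M][s_1,\dots,s_r]\,v_j$$
is stable under $\Pi$. Each weight space of $R'$ is finitely generated and torsion-free over $\mathbb Z[1/M]$, hence free. It spans the corresponding weight space of $R$.

**Step 3: reduction.** Choose a prime $p>q$ not dividing $M\chi(\Lambda(f_0))$. On $R'/pR'$ we have
$$[s_i^p,\Pi]=(\operatorname{ad}s_i)^p\,\Pi=0.$$
The module $R'/pR'$ is finitely generated over the polynomial ring whose variables act as $s_1^p,\dots,s_r^p$. The image of $\Pi$ is a graded submodule, so it too is finitely generated.

The Hilbert function of this image counts the standard monomials for a Gröbner basis of a homogeneous presentation. These form a finite union of semilinear sets. Thus
$$h(f)=\dim_{\mathbb F_p}\Pi(R'/pR')_{\Lambda(f)}$$
is a counting function.

If $f\in\Omega$ and $f\equiv f_0\pmod p$, then $p\nmid\chi(\Lambda(f))$. The idempotent (6) is then defined over $\mathbb Z_{(p)}$, so its rank is unchanged modulo $p$. Hence $h(f)=g(f)$. ∎

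No finite set of primes works for all $f_0$. We therefore combine Lemma 2 with piecewise quasipolynomiality.

**Proof of Theorem A.** By §2 and (S1), it suffices to subdivide a free set $f_0+\sum_{j=1}^k\mathbb Nw_j\subset\Omega$ on which $g$ is a polynomial $P(y)$ in the parameters $y\in\mathbb N^k$. We use induction on $k$. The case $k=0$ is trivial.

Take $p$ and $h$ from Lemma 2. Then $P(py)=h(f_0+p\sum_jy_jw_j)$ is a counting function of $y\in\mathbb N^k$. Apply (S1) to the sets of pairs $(x,y)$ that it counts. This gives a finite sum
$$P(py)=\sum_i\#\{x\in\mathbb N^{r_i}:A_ix=y-e_i\}.\tag{7}$$
The columns of the $A_i$ lie in $\mathbb N^k$. They are nonzero because the fibres are finite.

Choose a rational simplicial fan subdividing $\mathbb R_{\ge0}^k$ such that every cone spanned by some columns of an $A_i$ is a union of cones of the fan. Let $\sigma$ be a maximal cone, with integral generators $u_1,\dots,u_k$.

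*Claim.* In the coordinates $y=\sum_jn_ju_j$, the polynomial $P$ is a finite, possibly empty, sum of products $\prod_j\phi_j(n_j)$. Each $\phi_j$ is a univariate polynomial with positive leading coefficient.

To prove this, fix $A=A_i$ and put $\widehat\sigma=\{x\ge0:Ax\in\sigma\}$. Let $x$ be a vertex of the fibre polytope over $\sum_jn_ju_j\in\sigma$. The columns in the support of $x$ are independent. By the choice of fan, the cone they span contains each $u_j$ with $n_j>0$. Hence $x=\sum_{n_j>0}n_jx^{(j)}$, with $x^{(j)}\ge0$ and $Ax^{(j)}=u_j$. So $\widehat\sigma$ is spanned by finitely many rational vectors, each mapping to some $u_j$.

Choose an integer $M\ge1$ clearing the denominators of these vectors for all $i$. Triangulate $\widehat\sigma$ and use fundamental parallelepipeds of the relatively open cones. This splits the lattice points of $\widehat\sigma$ into finitely many free sets, whose generators each map to some $Mu_j$.

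Suppose such a set has base point $x_0$, and that $d_j$ of its generators map to $Mu_j$. For large integers $m_j$, the number of its points above $Ax_0+\sum_jm_jMu_j$ is
$$\prod_j\binom{m_j+d_j-1}{d_j-1}$$
if all $d_j\ge1$, and is zero otherwise.

Now evaluate (7) at the points of $\sum_j\mathbb ZMu_j$ deep inside $\sigma$. There $P(py)$ has the claimed form. These points are Zariski dense, so this is an identity of polynomials. The form is preserved by $y\mapsto y/p$, which proves the claim.

The lattice points in the interior of $\sigma$ form finitely many disjoint sets $y_0+\sum_j\mathbb Nu_j$. Put $y_1=y_0+R\sum_ju_j$, with $R$ a large integer. By the claim, all iterated forward differences of $P$ at $y_1$ in the directions $u_j$ are nonnegative. They are integers, because $g$ is integer-valued. Newton's interpolation formula gives an expansion of the form (1) on $y_1+\sum_j\mathbb Nu_j$.

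Do this for all $\sigma$ and $y_0$. The remaining points of $\mathbb N^k$ form a semilinear set contained in finitely many hyperplanes. By (S1) it splits into free sets of smaller dimension, and induction applies.

The assertions about $|\beta|$ follow from Theorem B(1), which we prove next. ∎

## 4. The order of growth

In this section we work over $\mathbb C$. It is classical that codimensions of Borel orbits control multiplicities; see [Ti]. The lower bound is an averaging argument, as in [Re, PP].

**Lemma 3.** Let $X,Y,Z$ have arbitrary fixed dimensions, with $E_0\ne0$. Consider the triples of size $n$ whose Schur modules in (4) are nonzero.

1. If $B$ has an orbit of codimension $e$ in $E_0^*$, then $g\le2^{\dim E_1}\binom{n+e}e$.
2. We have $\sum g\gg n^{\dim E_0-\dim U-1}$.
3. If the weights of $E_0$ have rank $r$, then only $O(n^{r-1})$ triples have $g>0$.

*Proof.* (1) By (4), $g$ is at most the dimension of a space of $B$-eigenvectors of one weight in the degree $n$ part of $\mathcal S$. View them as polynomial maps $E_0^*\to\bigwedge E_1$ of degree at most $n$. They are equivariant up to one fixed character.

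Take an affine subspace $Q$ of dimension $e$ that meets the orbit transversally. Then $BQ$ is dense, so these maps are determined by their restrictions to $Q$. This gives the bound.

(2) Expand the product in (2). It gives at most $2^{kl}$ terms, each equal to $0$ or $\pm s_\alpha(x)s_\beta(x')$, with $|\alpha|+|\beta|=n$. Counting Gelfand–Tsetlin patterns gives
$$\dim S_\lambda X\le2^{kl}(n+1)^{\binom k2+\binom l2}.$$
So every irreducible summand in degree $n$ of (4) has dimension $O(n^{\dim U})$. The total dimension is at least $\dim\operatorname{Sym}^nE_0\gg n^{\dim E_0-1}$.

(3) Distinct triples have distinct highest weights. The degree $n$ part of $\mathcal S$ has $O(n^{r-1})$ weights. ∎

**Proof of Theorem B(1).** A point $\psi\in E_0^*$ consists of trilinear forms on $X_i\times Y_j\times Z_k$ for $i+j+k$ even. Take $\psi$ generic, and let $\eta\in\operatorname{Lie}B$ annihilate it.

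Let $v_i$ span the $B$-stable line of $X_i$. Let $Z_k'\subset Z_k$ be the $B$-stable subspace of dimension $b$. The forms $\psi(v_i,\cdot,\cdot)$ give four independent generic pairings $Y_j\times Z'_k\to\mathbb C$. Each is preserved by $\eta$ up to a scalar.

Thus $\eta$ preserves three flags in general position in $Z'_k$: the standard flag, and the orthogonals of the flags of $Y_0$ and $Y_1$. So $\eta$ is scalar on each $Z'_k$, and hence on each $Y_j$. Since $a\le b^2$, the map $X_i\to(Y_0\otimes Z_i')^*$ is injective, so $\eta$ is scalar on each $X_i$.

The four trilinear forms impose four independent relations on these six scalars. The relations say that $\eta$ acts on $W_k$ by minus its scalar on $Z'_k$. Since $c\le2ab$, the map $Z_k\to W_k^*$ is injective, so $\eta$ is scalar on all of $Z_k$.

The stabilizer therefore has dimension $2$, and the orbit has codimension $4abc-\dim B+2=D$. Lemma 3(1) gives the upper bound.

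Lemma 3(2) gives $\sum g\gg n^{D+N-3}$. There are $O(n^{2d-1})$ partitions of $n$ with Durfee size $d$. So the triples in which some Durfee size is smaller contribute $O(n^{D+N-5})$. The remaining $O(n^{N-3})$ triples must include one with $g\gg n^D$. ∎

**Proof of Theorem B(2).** Give $X,Y,Z$ the dimensions $(k_1|l_1),(k_2|l_2),(K|L)$. Then $\dim Z=\dim W$, so by (3) every relevant $\nu$ lies in $H(K|L)$. Let $B'=T'U'$ be the part of $B$ acting on $X$ and $Y$.

An open subset of $E_0^*$ consists of pairs of nondegenerate pairings $W_k\times Z_k\to\mathbb C$. Its quotient by the part of $B$ acting on $Z$ is the product of the flag varieties of $W_0$ and $W_1$.

In lexicographic bases, $U'$ embeds in the upper unitriangular group $\widehat U$ of $GL(W_0)\times GL(W_1)$. The open Bruhat cell is a copy of $\widehat U$. On it, $U'$ acts freely by translation and $T'$ acts by conjugation.

The smooth irreducible $T'$-variety $U'\backslash\widehat U$ has a fixed point with tangent space $\widehat{\mathfrak u}/\mathfrak u'$. Each weight of $\mathfrak u'$ occurs once in $\mathfrak u'$. It occurs at least twice in $\widehat{\mathfrak u}$, because $k_i+l_i\ge2$. So this tangent space contains every weight of $\widehat{\mathfrak u}$.

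For a torus, the generic stabilizer is the kernel of the action. It therefore consists exactly of the elements of $T'$ that act as scalars on $W_0$ and $W_1$. Such elements are scalar on each nonzero $X_i$ and $Y_j$. If all four spaces are nonzero, the scalars satisfy two independent relations; otherwise they satisfy none. So this group has dimension $\zeta$.

The generic $B$-orbit thus has codimension $\binom K2+\binom L2-\dim B'+\zeta=e$. Lemma 3(1) gives the upper bound.

The kernel of $T$ on $E_0$ is isomorphic to the same group of dimension $\zeta$, so $r=\dim T-\zeta$. Lemma 3(2) and (3) give a lower bound with exponent $\dim E_0-\dim B+\zeta=e$.

For the pairs of formats
$$(1|1),(1|1);\quad(1|1),(2|0);\quad(1|1),(3|0);\quad(1|1),(2|1);\quad(2|0),(2|0)$$
we obtain $e=0,0,1,2,2$. Up to order and conjugation, every pair other than the first two contains one of the last three. ∎

## 5. The leading term

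### 5.1. A coefficient estimate

Consider a rational function in $d$ variables,
$$F=t^{v_0}\prod_{i\in I}(1-\varepsilon_it^{v_i})^{-\kappa_i},\qquad v_i\in\mathbb Z^d\setminus\{0\},\quad\varepsilon_i,\kappa_i\in\{\pm1\}.$$
Assume that some $\sigma\in\mathbb R^d$ satisfies $\langle\sigma,v_i\rangle>0$ whenever $\kappa_i=1$. Expand $F$ in those $t^{v_i}$.

For $J\subset I$, put
$$\delta(J)=\sum_{i\in J}\kappa_i-\operatorname{rank}\{v_i:i\in J\}.$$
For $\tau$ in the unit torus, put $I(\tau)=\{i:\varepsilon_i\tau^{v_i}=1\}$ and $\delta(\tau)=\delta(I(\tau))$.

Assume that the $v_i$ with $\varepsilon_i=\kappa_i=1$ span $\mathbb R^d$. Push Lebesgue measure on the positive orthant forward by the matrix of these vectors, and let $\Psi_F$ be the density. Define the distribution
$$V_F=\gamma\prod_{\varepsilon_i=1,\ \kappa_i=-1}\partial_{v_i}\,\Psi_F,\qquad\gamma=\prod_{\varepsilon_i=-1}2^{-\kappa_i}.$$

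**Lemma 4.** Suppose $\delta(1)=e\ge1$, and $\delta(\tau)\le e-1$ for all $\tau\ne1$. Then $V_F$ is a continuous piecewise polynomial, homogeneous of degree $e$, and
$$[t^f]F=V_F(f)+O((1+|f|)^{e-1}).$$

*Proof.* We use power counting in the manner of Weinberg [We].

Fix $\tau$ with $I(\tau)\ne\emptyset$. Regard the $\ell_i=\langle v_i,\cdot\rangle$, for $i\in I(\tau)$, as forms on the quotient of $\mathbb R^d$ by their common kernel. Let $r$ be the dimension of this quotient. Put $m_\tau(\varphi)=\prod_{i\in I(\tau)}(1+|\ell_i(\varphi)|)^{-\kappa_i}$. We claim that for $R\ge1$,
$$\int_{R\le1+|\varphi|\le2R}m_\tau\ll R^{\,e-1-\delta(\tau)}\log^d(2R).\tag{8}$$

Split the domain according to the ordering of the $|\ell_i(\varphi)|$. In each region, choose a basis $\ell_{i_1},\dots,\ell_{i_r}$ greedily, starting from the smallest form. Put $Y_j=1+|\ell_{i_j}|$. Let $I_j$ index the forms in the span of the first $j$ basis forms. Then $1+|\ell_i|\asymp Y_j$ for $i\in I_j\setminus I_{j-1}$.

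For $j<r$, perturb $\tau$ generically along the common kernel of the forms in $I_j$. This shows that $I_j=I(\tau')$ for some $\tau'\ne1$, so $\delta(I_j)\le e-1$. Therefore
$$m_\tau\,Y_1\cdots Y_r\asymp Y_r^{-\delta(\tau)}\prod_{j<r}(Y_{j+1}/Y_j)^{\delta(I_j)}\le Y_r^{\,e-1-\delta(\tau)}.$$
Since $Y_r\asymp1+|\varphi|$, integrating against $\prod_jdY_j/Y_j$ proves (8).

Put $n=2+|f|$ and $s=\sigma/n+\mathrm i\theta$. Cauchy's formula gives
$$[t^f]F=(2\pi)^{-d}\int_{[-\pi,\pi]^d}F(\exp(-s))\exp\langle f,s\rangle\,d\theta,$$
and $|\exp\langle f,s\rangle|=O(1)$.

In a small fixed neighbourhood of $\tau=\exp(-\mathrm i\theta_0)$,
$$|F|\ll\prod_{i\in I(\tau)}\bigl(n^{-1}+|\ell_i(\theta-\theta_0)|\bigr)^{-\kappa_i}.$$
Let $\tau\ne1$. Rescale by $n$ and sum (8) over dyadic $R\ll n$. This bounds the contribution of the neighbourhood by
$$O(n^{e-1}\log^{d+1}n).\tag{9}$$
The same bound is trivial if $I(\tau)$ is empty. By compactness, (9) bounds the whole contribution outside a small neighbourhood of $1$.

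Near $1$ we have $F(\exp(-s))=F_0(s)(1+O(|s|))$, where
$$F_0(s)=\gamma\prod_{i\in I(1)}\langle v_i,s\rangle^{-\kappa_i}$$
is the Laplace transform of $V_F$. By (8) with $\tau=1$, the function $F_0$ is absolutely integrable over $\theta\in\mathbb R^d$. Its tail outside the neighbourhood is $O(n^{e-1}\log^dn)$. The same estimate shows that the integral of $|s||F_0|$ over the neighbourhood satisfies (9).

Fourier inversion now shows that $V_F$ is continuous, and that $[t^f]F-V_F(f)$ satisfies (9). By its definition, $V_F$ is piecewise polynomial on rational cones and homogeneous of degree $e$. So the difference is piecewise quasipolynomial, and (S3) removes the logarithms. ∎

### 5.2. The dominant singularity

Return to the function $F$ in (5), and set $y_1=z_1=1$. This loses nothing, because homogeneity determines their exponents from the others.

All the vectors $v_i$ lie in $\mathcal H$, so their ranks are unchanged. The exponent vectors of the even monomials span $\mathcal H$. Indeed, their differences give all differences within each of the six groups, and the four parity types are independent modulo these differences. Thus $V_F=V$ at generic points.

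**Lemma 5.** Let $b\ge2$. Then $\delta(1)=D$, and $\delta(\tau)\le D$ for all $\tau$. If $\delta(\tau)=D$, then at $\tau$:

- all $x_i,x_i'$ have a common value $u$;
- all $y_j,y_j'$ have a common value $v$;
- at least $\min(c,2ab-1)$ of the $z_k$, and at least that many of the $z'_k$, equal $(uv)^{-1}$.

*Proof.* **A formula for $\delta$.** Label each unprimed variable by its value at $\tau$, and each primed variable by minus its value. A factor $1\pm m$ in (5) vanishes exactly when the three labels multiply to $1$. A factor of $\Phi$ vanishes exactly when its two labels agree.

A *block* is the set of variables of one alphabet with a given label. Its *charge* is its number of unprimed variables minus its number of primed variables. Its *cost* is
$$(\text{charge}^2+\text{size})/2-1\ge0.$$
Let $p(u),q(v),r(w)$ be the charges in the three alphabets, taken to be zero at unused labels.

A block contributes a net zero of order $(\text{charge}^2-\text{size})/2$ to $\Phi$. It contributes $\text{size}-1$ to the rank. Hence
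$$\delta(\tau)=\sum_{uvw=1}p(u)q(v)r(w)-\sum_{\text{blocks}}\text{cost}-\varrho.\tag{10}$$
Here $\varrho$ is the rank of the incidence vectors of the triples of blocks with $uvw=1$.

At $\tau=1$ the first sum is $4abc$ and $\varrho=4$, which gives $\delta(1)=D$. Our assumptions imply $D>0$. If $p$ or $q$ vanishes identically, then $\delta\le0$. So assume that neither does.

**The third alphabet.** Put $m=2ab$ and $s(w)=\sum_{uv=w^{-1}}p(u)q(v)$. The positive values of $s$ sum to at most $m$, and so do those of $-s$. Let $M$ be the maximum of $|s(w)|$ over the blocks of the third alphabet, and put $k=m-M$.

Call a block $w$ *active* if it belongs to a triple of blocks with $uvw=1$. Then $\varrho=\#\{\text{active blocks}\}+\varrho'$ with $\varrho'\ge0$. If some $w$ belongs to two such triples, then $\varrho'\ge1$.

An inactive block contributes at most $0$ to (10). An active block, together with its unit of rank, contributes at most
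$$r(w)s(w)-\tfrac12\bigl(r(w)^2+|r(w)|\bigr).$$
For each sign, let $\Gamma_\pm$ be the sum of the positive numbers in the list
$$\pm s(w)-j,\qquad1\le j\le\pm r(w).$$
The total contribution of the third alphabet is then at most $\Gamma_++\Gamma_-$. Put
$$L_\pm=\sum_{j=1}^c(m-j)-\Gamma_\pm,$$
$$S=a^2+a+b^2+b-4-(\text{total cost of the first two alphabets}).$$
Then (10) gives
$$\delta(\tau)\le D+2-\Sigma,\qquad\Sigma:=L_++L_-+\varrho'-S.\tag{11}$$

**A lower bound for $L_\pm$.** List the summands of $\Gamma_\pm$ as $\gamma_1\ge\dots\ge\gamma_c\ge0$, padding with zeros. Suppose $\gamma_j>0$. If the first $j$ summands all come from one block, then $\gamma_j\le M-j$. Otherwise $j\le m-2\gamma_j$, since each block involved supplies at most $|s(w)|-\gamma_j$ of them. In all cases, including $\gamma_j=0$,
$$m-j-\gamma_j\ge\min\bigl(k,\lceil(m-j)/2\rceil\bigr)\ge0.$$
Since $c\ge b$, this gives
$$L_\pm\ge\sum_{j=1}^b\min\bigl(k,\ ab-\lfloor j/2\rfloor\bigr).\tag{12}$$

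**An upper bound for $S$.** Put $a_0=\max p$, $a_1=\max(-p)$ and $\alpha=2a-a_0-a_1$. Define $b_0,b_1,\beta$ from $q$ in the same way. The four maxima are positive, because the charges in each alphabet sum to zero.

We have $M\le b(a_0+a_1)$ and $M\le a(b_0+b_1)$. Hence $k\ge b\alpha$ and $k\ge a\beta$. Keeping only the costs of four blocks that attain these maxima gives
$$S\le a\alpha+b\beta\le bk.$$
For the last inequality, note that $\alpha=0$ if $a=1$, while $a/b+b/a\le b$ if $2\le a\le b$.

*Case 1: $1\le k<ab$.* Here $M>ab$, so some block $w$ belongs to two triples and $\varrho'\ge1$. Each summand in (12) is at least $(k+1)/2$. Thus
$$\Sigma\ge b(k+1)+1-bk\ge3.$$

*Case 2: $k\ge ab$.* By (12),
$$L_++L_-\ge2ab^2-2\lfloor b^2/4\rfloor\ge(2a-\tfrac12)b^2.$$
Also $S\le a^2+a+b^2+b-4$. For $a\ge2$ this gives $\Sigma\ge\frac32b^2-2b+4>2$. For $a=1$ it gives $\Sigma\ge\frac12b^2-b+2$.

So $\Sigma>2$ unless $(a,b)=(1,2)$, $S=4$ and $\varrho'=0$. In that event the first two alphabets have cost zero, so $|p|,|q|\le1$ and $M\le1$. Then $\Gamma_\pm=0$ and $\delta(\tau)\le0$.

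In Cases 1 and 2 we therefore have $\delta(\tau)<D$.

*Case 3: $k=0$.* Now $\alpha=\beta=S=0$. The first alphabet has two blocks, with labels $u,u'$ and charges $a,-a$. The second has two blocks, with labels $v,v'$ and charges $b,-b$.

If $uv\ne u'v'$, then $s\le ab$ everywhere. The two largest summands of $\Gamma_+$ are then at most $ab-1$, so $L_+\ge2ab-1\ge3$. Similarly, $uv'\ne u'v$ gives $L_-\ge3$.

Otherwise $u'=-u$ and $v'=-v$. With $w_0=(uv)^{-1}$, we have $s(\pm w_0)=\pm m$, and $s$ vanishes elsewhere. Put $r_\pm=\max(0,\pm r(\pm w_0))$. Then
$$L_\pm=\sum_{j=r_\pm+1}^c(m-j).$$
If $r_+$ or $r_-$ is zero, then $\Sigma\ge m-1\ge3$. If neither is, then $\varrho'=2$ and $\delta(\tau)\le D-L_+-L_-$. So $\delta(\tau)=D$ forces $r_\pm\ge\min(c,m-1)$. Translating labels back into values proves the lemma. ∎

### 5.3. Proofs of Theorem C and Corollary D

Suppose first that $c<2ab$. Since $y_1=z_1=1$, Lemma 5 shows that $\delta(\tau)=D$ only at $\tau=1$. Lemma 4 therefore applies. A continuous piecewise polynomial of degree $D$ changes by $O(n^{D-1})$ under a bounded shift. So we may replace $f$ by $\xi$, which proves Theorem C in this case.

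Now let $c=2ab$. Define vectors $\omega,\omega'\in\mathcal H$ by
$$t^\omega=\prod_kz_k\prod_{i,j}x_ix_i'y_jy_j',\qquad t^{\omega'}=\prod_kz'_k\prod_{i,j}x_ix_i'y_jy_j'.$$
The space $W$ has dimension $(c|c)$. By (2), adding $1$ to all arms of $\nu$, or to all its legs, multiplies the character of $S_\nu W$ by $\prod_{i,j}x_ix_i'y_jy_j'$. Hence (3) and Lemma 1 give
$$g(f+\omega)=g(f)=g(f+\omega')\qquad(f\in\Omega).\tag{13}$$

Put $F^+=F/\bigl((1-t^\omega)(1-t^{\omega'})\bigr)$. For $F^+$ we have $\delta(1)=D+2$. At any point, each new vanishing factor raises $\delta$ by at most $1$. If the equality conditions of Lemma 5 hold and $\tau^\omega=\tau^{\omega'}=1$, then the remaining $z_k$ and $z'_k$ also equal $(uv)^{-1}$. This forces $\tau=1$. So Lemma 4 applies to $F^+$ with $e=D+2$.

The function $V^+=V_{F^+}$ is continuous, and $\partial_\omega\partial_{\omega'}V^+=V$ at generic points. Write
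$$\Delta_h\phi(f)=\phi(f+h\omega+h\omega')-\phi(f+h\omega)-\phi(f+h\omega')+\phi(f).$$
By (13), applying $\Delta_h$ to the coefficients of $F^+$ gives $h^2g(f)$, for every integer $h\ge1$. Therefore
$$g(f)=h^{-2}\Delta_hV^+(\xi)+O(n^{D-1})\qquad\text{for }h\asymp n.\tag{14}$$

Taking $h=n$ gives $g=\widetilde V(\xi)+O(n^{D-1})$, where $\widetilde V$ is continuous on $\mathcal C$ and homogeneous of degree $D$.

Next take $h=\lfloor\epsilon n\rfloor$ in (14), and let $\xi/n\to\xi_0$. This gives $\widetilde V(\xi_0)=\epsilon^{-2}\Delta_\epsilon V^+(\xi_0)$ for every $\epsilon>0$. Letting $\epsilon\to0$ shows that $\widetilde V=V$ at generic points of $\mathcal C$. This proves Theorem C. ∎

For Corollary D, take $a=b=c=k$. The points $\xi/n$ are $O(1/n)$-dense in the compact slice of $\mathcal C$ where the three sums equal $1$. The function $V$ is Lipschitz on this slice. Let $C_k$ be its maximum there. Then the maximum of $g$ over triples of size $n$ with all Durfee sizes equal to $k$ is $C_kn^D+O(n^{D-1})$. Theorem B(1) shows that $C_k>0$.

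Every other relevant triple $a\le b\le c\le k$ has a smaller exponent. Indeed, raising $a$ or $b$ towards $c$ strictly increases $D$, and $4c^3-3c^2-3c+2$ strictly increases with $c$. By Theorem B(1), those triples have $g=O(n^{D-1})$. ∎
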